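\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Mthm}[thm]{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label={(\arabic*)},itemsep=0mm}

\newcommand{\DT}{\mathrm{DT}}
\newcommand{\ADE}{\mathrm{ADE}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Positive Links with Infinitely Many Fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every positive link, apart from those built from $\ADE$ pieces, has a Legendrian representative with infinitely many decomposable exact Lagrangian fillings. The same holds for the Legendrian link of every braid variety of infinite cluster type.
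\end{abstract}

\maketitle

\section{Introduction}

A basic question about Legendrian links in the standard contact $\mathbb R^3$ is which of them bound infinitely many embedded exact Lagrangian surfaces, up to compactly supported Hamiltonian isotopy. The most explicit fillings are the \emph{decomposable} ones, which are composed of Legendrian isotopies, saddles and minimum disks. The closest earlier results are the following; see \cite{Cas} for a survey.

\begin{itemize}
\item \cite{CG22,CZ,CN} The first examples include most torus links, a family of closed $3$-braids, and some $(-1)$-closures of positive braids that are not rainbow closures.
\item \cite{GSW} The rainbow closure of a positive braid has infinitely many decomposable fillings, unless it is a split union of unknots and connected sums of $\ADE$ links. The proof combines Donaldson--Thomas transformations of acyclic quivers with a case analysis of braid words.
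\item \cite{CG24} Every cluster seed of a rainbow closure comes from a filling. These fillings are made by Lagrangian disk surgery, which does not supply a decomposition.
\end{itemize}

Here we extend the theorem of Gao, Shen and Weng \cite{GSW} from positive braid links to all positive links, which Hayden and Sabloff \cite{HS} showed to be fillable, and to the links of all braid varieties in type A.

\begin{Mthm}\label{Main}
\leavevmode
\begin{enumerate}
\item Let $K$ be an oriented link with a positive diagram that is not of $\ADE$ type. Then $K$ has a Legendrian representative of maximal Thurston--Bennequin number with infinitely many pairwise non-Hamiltonian isotopic decomposable exact Lagrangian fillings. In particular, this holds for every fibered positive link other than the unknot and the connected sums of $\ADE$ links.
\item Let $\beta$ be a positive braid word with Demazure product $w_0$ whose quiver $Q(\beta)$ is of infinite type. Then the $(-1)$-closure $\Lambda(\beta)$ of $\beta\Delta$ has infinitely many such fillings.
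\end{enumerate}
\end{Mthm}

The \emph{$\ADE$ links} are the links of the simple plane curve singularities. A quiver is of \emph{finite type} if it is mutation equivalent to a disjoint union of Dynkin quivers, and of \emph{infinite type} otherwise. The half twist is denoted by $\Delta$, and $Q(\beta)$ is the mutable quiver of the braid variety, recalled in Section~\ref{sec 3}. For a closed positive braid, the representative in (1) can be taken to be the rainbow closure.

The exceptional diagrams are recognized by the following steps. Let $D$ be a positive diagram, and let $F$ be the surface given by Seifert's algorithm.
\begin{enumerate}
\item Record each crossing by a \emph{rung} joining two Seifert circles, and call its endpoints \emph{feet}. If two circles are joined by at least two rungs, the set of all these rungs is a \emph{class}.
\item Two classes $e,f$ \emph{interlace} if they have feet in the cyclic order $e,f,e,f$ on a common circle. They then lie on opposite sides of it. The \emph{interlacing graph} $H_D$ has the classes as vertices and the interlacing pairs as edges.
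\item In each Seifert disk, draw the convex polygon spanned by the feet of each class, and replace each connected union of polygons by its convex hull. These subdisks and the bands of all classes form the \emph{core} of $F$. Its components correspond to those of $H_D$.
\end{enumerate}

\begin{defn}
The diagram $D$ is of \emph{$\ADE$ type} if $H_D$ is a forest and every component of the core is the fiber surface of an $\ADE$ link.
\end{defn}

\begin{exmp}
Arrange four circles in a ring and join neighbors by two rungs each. The core consists of four Hopf bands, so the diagram is of $\ADE$ type. Now attach a small circle to the inside of each of the four, by two rungs that interlace both classes there. Then $H_D$ is an $8$-cycle. The resulting link is not fibered, hence not a positive braid link, and Main Theorem~\ref{Main} applies to it.
\end{exmp}

We show that the diagrams of $\ADE$ type are exactly those of finite cluster type. Thus, in both parts of the theorem, the excluded Legendrian links are exactly those with finitely many cluster charts. We do not prove that they have only finitely many fillings.

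The proof is organized as follows. In Section~\ref{sec 2} we show that a quiver of infinite type has an aperiodic DT transformation if deleting one sink makes it of finite type (Theorem~\ref{sink}). In Section~\ref{sec 3} we deduce part (2). The strategy of pinching down to a link with aperiodic DT is that of \cite{GSW}, and Theorem~\ref{sink} takes the place of their case analysis. In Section~\ref{sec 4} we present every positive link as some $\Lambda(\beta)$ and compute its quiver (Theorem~\ref{closure}). In Section~\ref{sec 5} we decide when this quiver is of finite type (Theorem~\ref{finite}). Part (1) and further applications are derived in Section~\ref{sec 6}.

\section{Sinks and Aperiodic DT Transformations}\label{sec 2}

\begin{thm}\label{sink}
Let $Q$ be a quiver of infinite type with a sink or source $v$ such that $Q\setminus v$ is of finite type. Then the images of a cluster under the powers of $\DT$ are pairwise distinct.
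\end{thm}

For acyclic quivers of infinite type, the aperiodicity of $\DT$ is \cite[Theorem 2.6]{GSW}. We reduce to that case by Auslander--Reiten theory, whose relevance to the acyclic case was pointed out by Keller \cite[Remark 2.7]{GSW}.

\subsection{The Cluster Category}

The quiver $Q\setminus v$ has a rigid Jacobi-finite potential, obtained by mutation from the zero potential on a Dynkin quiver \cite{DWZ}. No oriented cycle passes through $v$, so the same potential is rigid and Jacobi-finite on $Q$. Let $\cC$ be its cluster category over $\mathbb C$. We use the following facts \cite{Ami,Kel,CKLP}.

\begin{itemize}
\item The category $\cC$ is triangulated, Hom-finite, Krull--Schmidt and $2$-Calabi--Yau. It has a cluster-tilting object $T=\bigoplus T_u$ with quiver $Q$.
\item The mutation $T_u^*$ of $T_u$ satisfies $\dim\Ext^1(T_u,T_u^*)=1$. The middle terms of the two exchange triangles are the sums of the $T_w$ over the arrows into $u$ and out of $u$.
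\item For any choice of frozen vertices, clusters correspond bijectively to cluster-tilting objects reachable from $T$. Under this bijection $\DT^{\pm1}$ is the shift $[1]$.
\end{itemize}

Each indecomposable $Z$ has an Auslander--Reiten triangle $Z[1]\to E_Z\to Z\to Z[2]$. An indecomposable $Z'$ is a summand of $E_Z$ if and only if $Z[1]$ is a summand of $E_{Z'}$. For $Y$ indecomposable, put $h_Y=\dim\Ext^1(Y,-)$. Applying $\Hom(Y[-1],-)$ to the triangle gives
\begin{equation}\label{mesh}
h_Y(Z)+h_Y(Z[1])-h_Y(E_Z)=\delta_{Y,Z}+\delta_{Y,Z[1]}.
\end{equation}

\subsection{Proof of Theorem \ref{sink}}

We may assume that $Q$ is connected. Suppose that $T[k]\cong T$ for some $k>0$, and put $X=T_v$.

One exchange triangle at $v$ has zero middle term, so $T_v^*=X[\pm1]$. Mutation at $v$ only reverses the arrows at $v$, so we may assume that $T_v^*=X[1]$. Since $\Ext^1(X,X[1])$ is a line, the other exchange triangle is the Auslander--Reiten triangle of $X$. With $(b_{uw})$ the exchange matrix, we get
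\begin{equation}\label{EX}
E_X=\bigoplus_w T_w^{|b_{vw}|}.
\end{equation}

Let $\Gamma$ be the Auslander--Reiten component of $X$. A power of the shift that fixes $Z$ permutes the summands of $E_Z$, so all objects of $\Gamma$ are periodic. Let $d$ be the sum of the functions $h_Y$ over the shift orbit of $X$. It is shift invariant. By \eqref{mesh}, $2d(Z)-d(E_Z)$ equals $2$ on the orbit of $X$ and $0$ elsewhere. In particular $d(X)>0$. If $d(Z)=0$ then $d(E_Z)=0$, so by connectedness $d$ is positive on $\Gamma$.

\medskip\noindent\emph{Step 1: $\Gamma$ is infinite.}
Suppose that $\Gamma$ is finite, with common period $N$. For an indecomposable $Y\notin\Gamma$, the function $f(Z)=\sum_{t=0}^{N-1}h_Y(Z[t])$ satisfies $2f(Z)=f(E_Z)$ on $\Gamma$. If $f/d$ attains a positive maximum $c$ at $Z$, then
\[
2f(Z)=f(E_Z)\le c\,d(E_Z)\le 2c\,d(Z)=2f(Z).
\]
So $d(E_Z)=2d(Z)$, and the maximum is also attained at every summand of $E_Z$. This propagates to $X$, where it is false. Hence $f=0$, and by the Calabi--Yau property there are no nonzero maps between $Y$ and $\Gamma$ in either direction. As $Q$ is connected, $\Gamma$ contains all $T_u$ and all their iterated mutations. Then there are finitely many cluster variables, and $Q$ is of finite type by \cite{FZ2}, a contradiction.

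\medskip\noindent\emph{Step 2: $\Gamma$ is a tube.}
Consider the valued graph whose vertices are the shift orbits in $\Gamma$, where $a_{ij}$ counts the summands of $E_Z$ in orbit $j$ for $Z$ in orbit $i$. By Happel, Preiser and Ringel \cite{HPR}, a connected, infinite, locally finite valued graph is $\mathrm A_\infty$ if it carries a positive integer function $d$ with $2d(i)\ge\sum_j a_{ij}d(j)$ for all $i$ and strict inequality for some $i$. (To allow for loops, apply this to a component of the bipartite double cover. Since $\mathrm A_\infty$ has no nontrivial automorphism, the cover is trivial.) We can therefore choose representatives $Z_1,Z_2,\dots$ of the orbits such that
\[
E_{Z_j}=Z_{j+1}\oplus Z_{j-1}[1],\qquad Z_0=0,\qquad X=Z_l\ \text{ for some } l.
\]

\medskip\noindent\emph{Step 3: $v$ is joined to each component of $Q\setminus v$ by a single arrow.}
Let
\[
\cW=\{Z_j[t] : 1\le j\le l,\ 0\le t\le l-j\}.
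\]
For an indecomposable $Y\notin\cW$, induction on $j$ with \eqref{mesh} gives
$h_Y(Z_j[t])=\sum_{s=t}^{t+j-1}h_Y(Z_1[s])$ for all $Z_j[t]\in\cW$. Consequently,
\begin{equation}\label{wing}
Y\notin\cW\ \text{ and }\ h_Y(X)=0\quad\Longrightarrow\quad h_Y=0\ \text{ on }\cW.
\end{equation}
For $u\ne v$, the objects $T_u$ and $T_u^*$ have no extensions with $X$, but have one with each other. By \eqref{wing}, either both or neither lie in $\cW$.

Let $u,w\neq v$ with $T_u\in\cW$ and $T_w\notin\cW$, and take $Y=T_w^*$. By \eqref{wing}, $h_Y$ vanishes on $T_u$ and $T_u^*$, hence on the middle terms of both exchange triangles at $u$. Since $h_Y(T_w)\ne0$, no arrow joins $u$ and $w$.

Now $E_X=Z_{l+1}\oplus Z_{l-1}[1]$. The first summand is outside $\cW$, and the second is zero or in $\cW$. The claim follows from \eqref{EX}.

\medskip\noindent\emph{Step 4: reduction to a tree.}
In a connected cluster algebra of finite type, every cluster variable occurs in a seed with a Dynkin quiver \cite[\S 11]{FZ4}. Moreover, the seeds containing a given variable are connected by mutations at the other vertices \cite{FZ2}. So each component of $Q\setminus v$ can be mutated to a Dynkin quiver without mutating at its unique neighbor of $v$. These mutations change neither the arrows at $v$ nor the other components. Hence $Q$ is mutation equivalent to an orientation of a tree. Its DT transformation has finite order, so $Q$ is of finite type by \cite[Theorem 2.6]{GSW}. This contradiction proves the theorem. \qed

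\section{Infinitely Many Fillings for $(-1)$-Closures}\label{sec 3}

Let $\beta=s_{i_1}\cdots s_{i_\ell}$ be a positive word on $n$ strands with Demazure product $\delta(\beta)=w_0$. The link $\Lambda(\beta)$ is the satellite of the standard Legendrian unknot with pattern $\beta\Delta$ \cite[\S2.2]{CN}. Smoothly it is the closure of $\beta\Delta^{-1}$, and $tb(\Lambda(\beta))=\ell-\binom n2-n$. The rainbow closure of $\gamma$ is $\Lambda(\Delta\gamma)$.

The \emph{braid variety} $X(\beta)$ consists of the chains of complete flags $F_0,\dots,F_\ell$ in $\mathbb C^n$ that run from the standard flag to the opposite one, with $F_{k-1}$ and $F_k$ differing exactly in dimension $i_k$.

\subsection{Admissible Fillings and Their Charts}

We use three moves on words, all of which preserve the condition $\delta(\beta)=w_0$.
\begin{enumerate}
\item \emph{Braid moves}, including commutations.
\item The \emph{rotation} $\rho\colon\beta's_i\mapsto s_{n-i}\beta'$ and its inverse.
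\item The \emph{pinch}, which replaces a factor $s_is_i$ by $s_i$.
\end{enumerate}
The first two are Legendrian isotopies and induce isomorphisms of braid varieties. The third is a trivalent weave vertex, which is a saddle cobordism \cite{CZ,Hug}. For a pinch from $\beta$ to $\beta''$, consider the open subset of $X(\beta)$ on which the flags before and after $s_is_i$ differ. Forgetting the middle flag maps this subset \emph{onto} $X(\beta'')$.

A sequence of moves from $\beta$ to a reduced word, followed by the standard disks for the unlink $\Lambda(\Delta)$, gives a decomposable filling $L$ of $\Lambda(\beta)$. In analogy with \cite{GSW} we call it \emph{admissible}. Its \emph{chart} $U(L)\subset X(\beta)$ is the open set on which the composition of the corresponding maps is defined.

\begin{thm}[{\cite[\S\S5, 7]{CZ}}]\label{invariance}
Hamiltonian isotopic admissible fillings have the same chart.
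\end{thm}

Indeed, $U(L)$ consists of the flag chains that extend over the weave of $L$. These are the sheaves on the boundary that extend over the Legendrian lift of $L$, and this condition is invariant by \cite{GKS}.

\begin{thm}[{\cite[Theorem 1.1, \S\S5, 8]{CGGLSS}}]\label{cluster}
The ring $\mathbb C[X(\beta)]$ is a cluster algebra of full rank. Each sequence of braid moves and pinches from $\beta$ to a reduced word gives a seed, whose torus is the chart of the corresponding filling. Braid moves and rotations are quasi-cluster isomorphisms. The composition of $\rho^\ell$ with the involution $s_i\mapsto s_{n-i}$ is the $\DT$ transformation.
\end{thm}

In particular $\rho^{2\ell}$ is a Legendrian loop that acts on the cluster tori as $\DT^2$. Because the rank is full, distinct clusters have distinct tori: a cluster variable that is a unit on the torus of a seed has trivial $F$-polynomial, and so belongs to that seed.

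\subsection{The Quiver}\label{quiver}

We recall the seed of the right inductive weave \cite[\S4]{CGGLSS}. Read $\beta$ from left to right, keeping a reduced word for the Demazure product of the letters read so far. If the next letter $s_i$ increases this product, append it. Otherwise call it a \emph{bridge}, apply braid moves until the reduced word ends in $s_i$, and pinch.

Each bridge $p$ has a \emph{cycle} $\gamma_p$, which assigns nonnegative weights to the letters of all subsequent reduced words. Just after $p$, the last letter has weight $1$ and the others have weight $0$. Appended letters get weight $0$, and commutations carry weights along. A move $s_is_js_i\to s_js_is_j$ acts by
\[
(x,y,z)\mapsto(y+z-m,\ m,\ x+y-m),\qquad m=\min(x,z).
\]
At each later bridge, the weight of the last letter is reset to $0$.

The vertices of $Q(\beta)$ are the \emph{mutable} bridges, those whose cycle is zero at the end. Its arrows are obtained by adding the following contributions and cancelling opposite pairs.
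\begin{enumerate}[label=(A\arabic*)]
\item If $\gamma_p$ has weight $x$ on the last letter just before the pinch at $p'$, there are $x$ arrows $p\to p'$.
\item A move $s_is_js_i\to s_js_is_j$ gives $\frac12(\det M_{\rm before}-\det M_{\rm after})$ arrows $p\to p'$. The rows of $M$ are $(1,1,1)$ and the weights of $\gamma_p$ and of $\gamma_{p'}$ on the three letters.
\end{enumerate}
Thus (A2) contributes nothing if one of the cycles vanishes on the three letters. If the weights before the move are $(1,0,0)$ for $\gamma_p$ and $(0,0,1)$ for $\gamma_{p'}$, it contributes one arrow $p'\to p$.

The next observation also underlies the proofs of local acyclicity in \cite{CGGLSS,GLSS}.

\begin{lem}\label{double}
Either $Q(\beta's_is_i)=Q(\beta's_i)$, or $Q(\beta's_is_i)$ has a sink whose deletion gives $Q(\beta's_i)$.
\end{lem}
\begin{proof}
Let $v$ be the second to last letter of $\beta's_is_i$. We make no braid move after reading $v$. At that point all earlier cycles have weight $0$ on the last letter, so the final pinch does not affect them. The final bridge is not mutable. If $v$ is not a bridge, the two quivers therefore agree. If $v$ is a bridge, the final pinch makes it mutable. All its arrows to other mutable vertices come from (A1) at $v$, so it is a sink.
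\end{proof}

\subsection{Proof of Main Theorem \ref{Main} (2)}

We show by induction on $\ell$ that the admissible fillings have infinitely many charts whenever $Q(\beta)$ is of infinite type. This suffices by Theorem~\ref{invariance}.

Braid moves and rotations affect neither the hypothesis nor the conclusion. The word $\beta$ is not reduced, so by Tits' theorem braid moves produce a factor $s_is_i$. After rotating, we may assume that $\beta=\beta's_is_i$.

If $Q(\beta's_i)$ is of infinite type, there are infinitely many charts in $X(\beta's_i)$ by induction. The pinch map is surjective, so their preimages are distinct.

Otherwise, by Lemma~\ref{double}, $Q(\beta)$ satisfies the hypothesis of Theorem~\ref{sink}. Compose the filling of the inductive weave with the loops $\rho^{2\ell k}$ for $k\ge0$. By Theorems~\ref{sink} and~\ref{cluster}, the resulting charts are the tori of pairwise distinct clusters, so they are pairwise distinct. \qed

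\section{Positive Links as $(-1)$-Closures}\label{sec 4}

\subsection{A Normal Form for Positive Diagrams}

A positive diagram is determined by its oriented circles and rungs in $S^2$. We need a refinement of the planar normal forms used for positive Legendrian fronts in \cite{Kal,HS}. We say that the picture is \emph{stacked} if the following hold.
\begin{enumerate}[label=(S\arabic*)]
\item Each circle is the union of two graphs over an interval of the $x$-axis, its \emph{life}. They meet at two points, its \emph{birth} and \emph{death}. All its feet lie on the graph oriented to the right, its \emph{main arc}.
\item The rungs are vertical. The \emph{events}, namely rungs, births and deaths, have distinct $x$-coordinates.
\item No event lies vertically above both graphs of a counterclockwise circle, or vertically below both graphs of a clockwise circle.
\end{enumerate}
Suppose that two circles of the same orientation have overlapping lives. Then one encloses the other or lies above it. In the second case (S3) applies, so in both cases we obtain:
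\begin{equation}\label{laminar}
\text{circles of the same orientation have nested or disjoint lives.}
\end{equation}

\begin{lem}
Every connected positive diagram is isotopic in $S^2$ to a stacked one.
\end{lem}
\begin{proof}
Let $R$ be a component of the complement of the circles that contains rungs. Call a boundary circle of $R$ \emph{upper} if $R$ is on its right, and \emph{lower} otherwise. Each rung in $R$ joins an upper circle to a lower one, and these rungs connect all boundary circles of $R$.

Consecutive rungs on a lower circle border a common face. Hence the upper circles can be joined into a tree by disjoint arcs in $R$ that miss the rungs. A neighborhood of this tree is bounded in $R$ by a simple closed curve, the \emph{axis}, which separates the upper circles from the lower ones and meets each rung once. Cut the axis at a point and make it horizontal. The upper circles partition the rungs into noncrossing sets, and so do the lower circles.

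Draw each upper circle as a thin counterclockwise curve above the axis. It is born just before its first rung, dies just after its last, and arches over the circles nested between its rungs. Draw the lower circles symmetrically. This is a stacked picture of $R$ with the correct cyclic orders. Start with this picture for one region, and then fill in the interiors of the circles one at a time, as follows.

Let $M$ be a circle whose inner region $R$ is still to be drawn. By symmetry assume that $M$ is counterclockwise, so that it is a lower circle of $R$. In the given diagram, choose a point $*$ of $M$ after its last outer foot and before its first. Cut the axis of $R$ at a point that can be reached from $*$ without crossing the rungs or the axis. In the resulting picture of $R$, no rung of $M$ occurs during the life of another lower circle.

Divide the events of this picture, other than the birth and death of $M$, into consecutive groups, by breaking just after each rung of $M$ except the last. Place the picture inside $M$, over its main arc. Squeeze each group into a tiny interval just after an outer rung of $M$ or the birth of $M$, chosen so that the feet on $M$ occur in the given order.

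It remains to check (S3). If a new event were above an old counterclockwise circle or below an old clockwise circle, the same would hold for the adjacent old event on $M$. An old event above a new counterclockwise circle would be above $M$. A new clockwise circle lives within a single tiny interval, which contains no old event. Among new events and new circles, (S3) holds by construction.
\end{proof}

For a disconnected diagram, we place the components side by side. From now on $D$ is stacked, and we order the rungs from left to right.

\begin{defn}
The vertices of the quiver $Q_D$ are the pairs $(p,q)$ of consecutive rungs in a class. Within a class there are arrows $(p,q)\to(q,r)$. If two classes lie on opposite sides of a common circle, there is an arrow $(p',q')\to(p,q)$ between their vertices whenever $p<p'<q<q'$.
\end{defn}

For a closed braid this is the brick quiver of \cite{GSW}. Two classes are joined by an arrow exactly when they interlace.

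\begin{thm}\label{closure}
For every stacked positive diagram $D$ there is a word $\beta_D$ with $\delta(\beta_D)=w_0$ such that $\Lambda(\beta_D)$ represents the link of $D$ with maximal $tb$, and $Q(\beta_D)=Q_D$.
\end{thm}

\subsection{The Word $\beta_D$}

We build a wiring diagram with bridges, in the spirit of the 3D plabic graphs of \cite{GLSS}. Give the circles increasing \emph{ranks} in the following order: first the clockwise circles from the last born to the first born, then the counterclockwise circles from the first born to the last born.

Extend each main arc to a \emph{wire}. On the far left, the ranks of the wires decrease from bottom to top, with the counterclockwise wires below the picture and the clockwise wires above it. A counterclockwise wire runs horizontally, climbs almost vertically to its birth point, and follows its main arc. It then climbs almost vertically until it is above the picture but below all wires already there, and continues horizontally. Clockwise wires descend in the same way.

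By \eqref{laminar}, a counterclockwise circle has the highest rank among the living circles at its birth and at its death. A clockwise circle has the lowest. The only other wires met by a steep part belong to dead circles of the opposite orientation. So whenever two wires cross, the one of higher rank passes from below to above. In particular, no two wires cross twice. On the far right, add crossings of the same kind until every pair has crossed.

Let $\beta_D$ record a letter $s_i$ for each crossing or rung between the wires in positions $i$ and $i+1$. The crossings form a reduced word for $w_0$.

At a rung, the upper wire has the higher rank. This is clear if the upper circle is counterclockwise and the lower one is clockwise. If both are counterclockwise, the lower one encloses the upper one and so is born first. If both are clockwise, the upper one encloses the lower one. The remaining case is impossible, since each circle would enclose the other. Thus the two wires of a rung have already crossed, and the bridges of $\beta_D$ are exactly the rungs.

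For the closure of a positive braid $\gamma$, drawn with nested counterclockwise circles, we obtain $\beta_D=\Delta\gamma$.

\subsection{Proof of Theorem \ref{closure}}\leavevmode

\medskip\noindent\emph{The link.}
The closure of $\beta_D\Delta^{-1}$ is obtained from $D$ by replacing the leftward graph of each circle with the rest of its closed wire, its \emph{return arc}. At every crossing of two wires, including those of $\Delta^{-1}$, the wire of higher rank passes under.

Take the counterclockwise circles in order of decreasing rank. When we reach a circle, its return arc misses the leftward graphs already restored, by \eqref{laminar}. It therefore passes under everything that it meets, and can be rerouted along the original leftward graph as an underpass. Then take the clockwise circles in order of increasing rank. Their return arcs are overpasses and are rerouted in the same way. The result is $D$.

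If $D$ has $N$ rungs and $n$ circles, then $tb(\Lambda(\beta_D))=N-n=-\chi(F)$. This is maximal by the Bennequin inequality.

\medskip\noindent\emph{The vertices.}
Name the wires by their ranks. Each letter of a reduced word in Section~\ref{quiver} is the crossing $ab$ of two wires $a<b$. At a rung joining $a$ and $b$, the last letter is $ab$. A move $s_is_js_i\to s_js_is_j$ involves three wires $a<b<c$, and its middle letter is $ac$.

Let $(p,q)$ be consecutive rungs joining $a<b$. A wire that lies between $a$ and $b$ at some time in $(p,q)$ must enter and leave this strip along its steep parts. So it is born and dies within $(p,q)$, and its rank is above both $a$ and $b$ or below both. Hence no wire of intermediate rank has crossed both $a$ and $b$ by time $q$, and $ab$ is never a middle letter before then. It follows that $\gamma_p$ has weight $1$ on $ab$ and $0$ elsewhere until it vanishes at $q$. So $p$ is mutable.

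Conversely, let $p$ be a mutable rung joining $a<b$. Assign the vector $\varepsilon_{b'}-\varepsilon_{a'}\in\mathbb Z^n$ to the letter $a'b'$. The sum of these vectors, weighted by $\gamma_p$, is unchanged by braid moves. Since $\gamma_p$ eventually vanishes, $\varepsilon_b-\varepsilon_a$ is a sum of vectors of later rungs. Let $\lambda(\varepsilon_c)$ be the total winding number of the circles around a point just to the left of the circle $c$. The linear form $\lambda$ equals $1$ on the vector of every rung. So the sum has a single term, and some later rung joins $a$ and $b$.

\medskip\noindent\emph{The arrows.}
By the description of the mutable cycles, (A1) gives exactly the arrows within the classes. Take vertices $(p,q)$ and $(p',q')$ of different classes with $p<p'<q$. Rule (A2) applies only when their letters are the two outer letters of a move. They then have the form $ab$ and $bc$ with $a<b<c$, which says that the classes lie on opposite sides of the circle $b$.

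Two such letters change their order in the word precisely at these moves, and the two directions of change give opposite arrows. At time $p'$ the letter of $p'$ is last. If $q'<q$, it is last again at time $q'$, and the contributions cancel. If $q<q'$, the letter of $p$ is last at time $q$, and one arrow $p'\to p$ remains. \qed

\section{Positive Diagrams of Finite Type}\label{sec 5}

For a class $e$ with $k$ rungs, let $F_e\subset F$ be the union of its bands and its two polygons. It is the fiber surface of the torus link $T(2,k)$. Put $\mathsf L_e=H_1(F_e)$ and $\mathsf L=\bigoplus_e \mathsf L_e\subset H_1(F)$.

Any two rungs of a class determine a curve through their bands. The curves of the vertices of $Q_D$ form a basis of $\mathsf L$. Let $\mathsf q$ be the symmetrized Seifert form, with the sign for which these curves have square $2$. Each $\mathsf L_e$ is a root lattice $\mathrm A_{k-1}$ with the consecutive pairs as simple roots. Curves of different classes pair to $\pm1$ if their feet interlace, and to $0$ otherwise. One sees this by smoothing all crossings except the four involved.

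\begin{thm}\label{finite}
The following are equivalent.
\begin{enumerate}
\item $Q_D$ is of finite type.
\item $H_D$ is a forest and $\mathsf q$ is positive definite on $\mathsf L$.
\item $D$ is of $\ADE$ type.
\end{enumerate}
\end{thm}

Each condition can be checked on one component $H$ of $H_D$ at a time, and we restrict $Q_D$ and $\mathsf L$ accordingly. The implication (3)$\Rightarrow$(2) holds because $\ADE$ links have definite Seifert forms.

\subsection{The Quiver and the Seifert Form}

A \emph{companion} of a quiver is a symmetric matrix $A$ with $A_{uu}=2$ and $|A_{uw}|=|b_{uw}|$ for $u\ne w$. Thus $\mathsf q$ is a companion of $Q_D$. By \cite{BGZ}, a quiver is of finite type if and only if all its chordless cycles are oriented and it has a positive definite companion. Such a companion is unique up to changing signs of basis vectors.

\begin{lem}\label{D4}
Let $a\ne c$ be classes that interlace $b$ but not each other. Suppose that $b$ has rungs $r_1,r_2,r_3,r_4$, in cyclic order, such that two feet of $a$ separate $\{r_1,r_2\}$ from $\{r_3,r_4\}$, and so do two feet of $c$. Then $\mathsf q$ is not positive definite on $\mathsf L$.
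\end{lem}
\begin{proof}
Take the curves $r_1r_2$, $r_2r_3$, $r_3r_4$ and the curves of $a$ and $c$ through the given feet. They are linearly independent. Up to signs, their Gram matrix is the Cartan matrix of $\tilde{\mathrm D}_4$.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
Suppose that an oriented chordless cycle meets at least three classes. Let $I_1\to\dots\to I_s$ be a maximal run of it within one class, and let $J=(x,y)$ be the next vertex. We view vertices as intervals. Then $x$ precedes $I_s$, and $y$ lies inside $I_s$. If $x$ lay inside some $I_t$, there would be an arrow $J\to I_t$, which would be a chord. So $x$ precedes $I_1$. The left endpoint of the first vertex therefore decreases strictly from each run to the next, which is impossible on a cycle.

By (1), every chordless cycle thus lies in two classes. Such cycles span the mod $2$ cycle space of $Q_D$ and map to zero in that of $H$. This map is onto, since each class is a connected path in $Q_D$. So $H$ is a tree.

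Let $A$ be a positive definite companion of $Q_D$. For each edge $ef$ of $H$, the rungs of $e$ and $f$ form a closed positive $3$-braid whose brick quiver is connected and of finite type. This link is an $\ADE$ link by \cite[Theorem 4.1]{GSW}. So $\mathsf q$ is positive definite on $\mathsf L_e\oplus \mathsf L_f$, and agrees there with $A$ up to sign changes. On a single class, these sign changes are unique up to an overall sign. They can therefore be matched along the tree $H$, and $\mathsf q$ agrees with $A$ up to sign changes on all of $\mathsf L$.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(1)$]
It suffices to show that chordless cycles are oriented. The arrows between two classes form a zigzag path between two horizontal paths. The chordless cycles there are the faces of this planar picture, and they are oriented.

Suppose that a chordless cycle meets at least three classes. Since $H$ is a tree, the cycle visits some class $b$ and two of its neighbors. It meets the path of $b$ in at least two subpaths, which are pairwise nonadjacent. Each excursion between subpaths leaves and returns through the same neighbor of $b$. So there is a subpath $P$ whose two adjoining excursions use different neighbors $a$ and $c$. Each of $a$ and $c$ has a foot inside an interval of $P$ and a foot inside an interval of another subpath.

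In the cyclic order, at least two rungs of $b$ lie between the interiors of neighboring subpaths. Choose $r_1,r_2$ in the space just before $P$, and $r_3,r_4$ in the space just after it. Lemma~\ref{D4} then contradicts (2).
\end{proof}

\subsection{Tree Surfaces}

Let $S$ be a component of the core whose interlacing graph $H$ is a tree. Let $G$ be the graph whose vertices are the subdisks of $S$ and whose edges are its classes. Two classes at the same subdisk are joined in $H$ by a path of interlacings on that subdisk. A cycle in $G$ would thus give a cycle in $H$, so $G$ is a tree.

By a \emph{tree surface} we mean an abstract oriented surface made of disks and classes of bands for which $G$ and $H$ are trees. Each class has at least two bands, attached in the same cyclic order at both ends. Let $\varphi_e$ be the monodromy of $F_e$.

\begin{lem}\label{openbook}
Every tree surface is the Seifert surface of a positive diagram. Whenever it occurs as a component of a core, it is a fiber surface, and its monodromy is conjugate to the product of the $\varphi_e$ in any order. Its isotopy class in $S^3$ thus depends only on the abstract surface and the maps $\varphi_e$.
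\end{lem}
\begin{proof}
The classes at one disk span a subtree of $H$. They can therefore be put on the two sides of its boundary circle so that classes on the same side do not interlace. Doing this successively along $G$ produces the diagram.

In any positive diagram, $F_e$ lies on the boundary of a ball that otherwise misses $F$. Removing the leaves of $G$ one at a time thus presents $S$ as an iterated Murasugi sum of the $F_e$. So $S$ is a fiber surface whose monodromy is the product of the $\varphi_e$ in some order \cite{Gab}. Factors that are not adjacent in $H$ have disjoint supports. Since $H$ is a tree, all orders give conjugate products.
\end{proof}

Let $e$ and $f$ interlace. The feet of $f$ cut their common circle into \emph{gaps}. We say that $f$ is \emph{thin at $e$} if one of these gaps contains all feet of $e$ but one. The edge $ef$ of $H$ is \emph{thin} if each of $e,f$ is thin at the other.

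If the edge is not thin, the cyclic word of feet contains $(ef)^3$, $e^2fe^2f$ or $f^2ef^2e$ as a subword. As $3$-braids, all of these close up to $T(3,3)$. So $\mathsf L_e\oplus \mathsf L_f$ then contains a root lattice $\mathrm D_4$, and cannot lie in a root lattice of type $\mathrm A$.

\begin{proof}[Proof of $(2)\Rightarrow(3)$]
We show, by induction on the number of classes, that a tree surface with definite form bounds an $\ADE$ link. The first step adapts the destabilization used in \cite{Baa,GSW}.

\medskip\noindent\emph{Step 1: a leaf $a$ of $H$ whose edge $ab$ is thin can be removed.}
Choose a gap of $a$ that contains exactly one foot of $b$. Any class other than $a$ and $b$ with a foot in this gap has all its feet on this circle there. Cut the disk along a chord that separates these feet and the foot of $b$ from all the others. Merge the piece cut off, through its band of $b$, with the other disk of $b$, and regard a neighborhood of the chord as the new band of $b$. This changes neither the abstract surface, nor $H$, nor the maps $\varphi_e$. By Lemma~\ref{openbook} it preserves the link.

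The gap now contains only the foot of $b$. Gaps of $a$ without feet of $b$ are empty, and the other disk of $a$ carries no other class, because $H$ is connected and $G$ is a tree. So in a diagram of the new surface, the rungs of $a$ and the chosen rung of $b$ form the braid $s_1^is_2s_1=s_2s_1s_2^i$ or its reverse, with the first strand closed up. Destabilizing leaves $s_2^{i+1}$. We obtain a tree surface with interlacing graph $H\setminus a$ and the same boundary link. Fiber surfaces are unique, so its form is definite and the induction hypothesis applies.

From now on, assume that no leaf of $H$ has a thin edge.

\medskip\noindent\emph{Step 2: if $b$ is not a leaf, no neighbor $c$ is thin at $b$.}
Otherwise the feet of $b$ and $c$ form four blocks on their common circle. Deleting the edge $bc$ splits $H$ into trees $H'\ni b$ and $H''\ni c$. It splits $\mathsf L$, as a group, into irreducible root lattices $\mathsf L'$ and $\mathsf L''$. Choose bases of consecutive pairs for $b$ and $c$, starting at the beginning of a block. Exactly one basis curve of $b$ meets exactly one basis curve of $c$. If $\omega'$ and $\omega''$ denote the coefficients of these two curves, then
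\[
\mathsf q(x,y)=\pm\,\omega'(x)\,\omega''(y),\qquad x\in \mathsf L',\ y\in \mathsf L''.
\]
The Cauchy--Schwarz inequality, applied to the vectors dual to $\omega'$ in $\mathsf L'\otimes\mathbb R$ and to $\omega''$ in $\mathsf L''\otimes\mathbb R$, gives $|\omega'|\,|\omega''|<1$. Nonzero weights of root lattices of type $\mathrm D$ or $\mathrm E$ have norm at least $1$.

If $|\omega'|<1$, then $\mathsf L'$ is of type $\mathrm A$, so all edges of $H'$ are thin. As $b$ is not a leaf, one of them is the edge of a leaf of $H$, a contradiction.

If $|\omega''|<1$, then all edges of $H''$ are thin for the same reason. Moreover $b$ is thin at $c$. Otherwise both blocks of $c$ have at least two feet, and $\omega''$ restricts to the middle fundamental weight of a sublattice $\mathrm A_3$, which has norm $1$. So $bc$ is thin as well. Since $H''$ contains a leaf of $H$, this is again a contradiction.

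\medskip\noindent\emph{Step 3: the link is a positive braid link.}
Suppose that a disk carries at least three classes. Then some class $b$ interlaces two others, $a$ and $c$, on this disk, and $a,c$ do not interlace. By Step 2, two feet of $b$ lie outside the gap of $a$ that contains the feet of $c$. Likewise two feet of $b$ lie outside the gap of $c$ that contains the feet of $a$. These four feet satisfy the hypothesis of Lemma~\ref{D4}, a contradiction.

So each disk carries at most two classes, and these lie on opposite sides of its circle. The diagram of Lemma~\ref{openbook} is then a closed positive braid. Its link is prime, because its lattice is irreducible. By Baader \cite[Theorem 2]{Baa}, a prime positive braid link with definite Seifert form is an $\ADE$ link.
\end{proof}

\section{Applications}\label{sec 6}

The \emph{reduced Seifert graph} of $D$ has the circles as vertices, and one edge for each pair of circles joined by a rung.

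\begin{proof}[Proof of Main Theorem \ref{Main} (1)]
If $D$ is not of $\ADE$ type, then $Q(\beta_D)=Q_D$ is of infinite type by Theorems~\ref{closure} and~\ref{finite}. Part (2) then applies to $\Lambda(\beta_D)$.

Now let $K$ be fibered, with a positive diagram $D$ of $\ADE$ type. The reduced Seifert graph is a tree \cite{Cro,Fut}. As in Lemma~\ref{openbook}, the monodromy of $F$ is a product of the $\varphi_e$, so it is supported in the core. The cocores of the bands outside the core, and the chords separating the subdisks of the core, all separate $F$. The open book is therefore a boundary connected sum of the components of the core. So $K$ is the unknot or a connected sum of $\ADE$ links.
\end{proof}

\begin{cor}
Let $K$ be a nontrivial prime fibered positive knot other than $T(2,2k+1)$, $T(3,4)$ and $T(3,5)$. Then $K$ has a Legendrian representative with infinitely many decomposable fillings. \qed
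\end{cor}

For knots that need not be fibered, there is a criterion in terms of classical invariants.

\begin{cor}
Let $K$ be a positive knot of genus $g$ and signature $\sigma$. Let $c$ be the absolute value of the coefficient of $t^{g+1}$ in its Jones polynomial. If $|\sigma|<2g-2c$, then $K$ has a Legendrian representative with infinitely many decomposable fillings.
\end{cor}
\begin{proof}
By \cite{Sto}, $c$ is the first Betti number of the reduced Seifert graph of a positive diagram $D$ of $K$. So $\mathsf L$ has rank $2g-c$, while $H_1(F)$ has rank $2g$. If $D$ were of $\ADE$ type, $\mathsf q$ would be definite on $\mathsf L$, which gives $|\sigma|\ge 2g-2c$.
\end{proof}

Finally, let $v\le w$ be permutations, and let $\beta$ be a reduced word for $w$ followed by one for $v^{-1}w_0$. Then $X(\beta)$ is the open Richardson variety of $(v,w)$ \cite[\S3]{CGGLSS}, and we call $\Lambda(\beta)$ its Legendrian link. Main Theorem~\ref{Main} (2) gives the following.

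\begin{cor}
The Legendrian link of an open Richardson variety of infinite cluster type, and in particular of such an open positroid variety, has infinitely many decomposable fillings. \qed
\end{cor}

\end{document}
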